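# A unique isometric predual need not be strongly unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $C[0,1]$ has an equivalent norm under which it is the unique isometric predual of its dual, but not a strongly unique one. This solves a problem from Godefroy's 1989 survey. More generally, for all $1\le k\le n$ we construct a dual Banach space with exactly $n$ concrete preduals, all separable, which fall into exactly $k$ isometry classes. We also obtain a commutative unital weak\* closed operator algebra whose predual is unique but not strongly unique.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and isometries are linear. A *concrete predual* of a Banach space $Z$ is a closed subspace $X\subset Z^*$ such that the evaluation map $Z\to X^*$ is a surjective isometry. Every Banach space whose dual is isometric to $Z$ is isometric to a concrete predual of $Z$.

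A dual space $Z$ has a *unique predual* if all its concrete preduals are mutually isometric. It has a *strongly unique predual* if it has only one concrete predual. Equivalently, every isometry from $Z$ onto a dual space is weak\* continuous.

> **Problem** (Godefroy [Go, Problem 2]). Is a unique predual always strongly unique?

### Previous results

The problem is recorded as open in [GT] and, in September 2026, in [AV] and [ACV]. The main uniqueness theorems all give strong uniqueness. They cover:

- preduals of von Neumann algebras (Sakai [Sa]);
- spaces with the Radon–Nikodým property, or with property (X) of Godefroy and Talagrand (see [Go]);
- separable L-embedded spaces (Pfitzner [Pf]);
- preduals of free semigroup algebras (Davidson and Wright [DW]);
- Lipschitz-free spaces (Aliaga, Cúth and Vico [ACV]).

The standard spaces with several concrete preduals, such as $\ell^1$, have non-isometric ones. Aliaga and Vico [AV] recently showed that strong uniqueness need not pass to weak\* closed hyperplanes, but their example does not separate the two notions. To my knowledge, no space was known whose number of concrete preduals is finite and greater than one.

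### New results

**Theorem A.** *Let $I$ be a nonempty finite set, partitioned into blocks. There is a Banach space $Z$ over $\mathbb K$ with pairwise distinct concrete preduals $X_i$ $(i\in I)$ such that:*

1. *$Z$ has no other concrete predual;*
2. *$X_i$ is isometric to $X_j$ if and only if $i$ and $j$ lie in the same block;*
3. *each $X_i$ is isomorphic to $C[0,1]$, and in particular is separable.*

A single block with two elements answers the problem negatively.

**Corollary B.** *There is an equivalent norm on $C[0,1]$ whose dual has exactly two concrete preduals, and these are isometric. So this dual has a unique predual which is not strongly unique.*

At the other extreme, singleton blocks give a dual space with exactly $n$ preduals up to isometry, for every $n$. There is also a version for operator algebras.

**Theorem C.** *For each $n\ge2$ there is a commutative unital $\sigma$-weakly closed algebra of operators on a separable Hilbert space which has exactly $n$ concrete preduals, all isometric. It has an isometric automorphism that is weak\* discontinuous for every predual.*

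### Method

The starting point is an idea of Blecher and Magajna [BM]. They perturb the norm of $\ell^1$ by terms that are not weak\* continuous, in such a way that the unit ball stays weak\* closed. The result is a dual space on which a natural operation, in their case a multiplication, is weak\* discontinuous.

We perturb the norm of a space of measures so that the ball stays closed in several weak\* topologies at once. These topologies are permuted by isometries. The main task is to exclude all further preduals.

To do this, we attach a small convex set to each point mass. Each such set is an intersection of two translates of the new ball, so it is compact for every predual. Using intersections of balls in this way is a familiar device in uniqueness proofs; see [GK, DW, We].

Our sets encode enough convergent sequences to force the limit operation of any predual to be a fixed linear combination of the given limit operations. A double limit then forces each coefficient to be $0$ or $1$. Continuum many sequences must be encoded, and Lemma 2 does this while keeping the preduals separable.

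## 2. Preliminaries

Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb D=\{\alpha\in\mathbb K:|\alpha|\le1\}$. We use the following standard facts.

**(F1)** If an equivalent norm on $X^*$ has a weak\* closed unit ball, then $X$, with the induced norm, is a concrete predual for the new norm. See [BM, Lemma 2.1].

**(F2)** A linear functional on $X^*$ belongs to $X$ if its restriction to the unit ball is weak\* continuous (Krein–Šmulian). Hence two concrete preduals inducing the same topology on the unit ball are equal.

**(F3)** The weak\* closed convex hull of a weak\* compact set $E$ is the set of barycentres of Radon probability measures on $E$ [Ph, Proposition 1.2].

**(F4)** Every nonempty Borel subset of a Polish space is a continuous image of $\mathbb N^{\mathbb N}$ [Ke, Theorem 13.7].

**(F5)** If $K,L$ are locally compact Hausdorff spaces and $T:C_0(K)\to C_0(L)$ is an isomorphism with $\|T\|\|T^{-1}\|<2$, then $K$ and $L$ are homeomorphic (Amir–Cambern [Am, Ca]). The real case follows from the complex one, since complexification preserves norms of operators between these spaces.

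**(F6)** If $K$ is an uncountable compact metrizable space, then $C(K)$ is isomorphic to $C[0,1]$ (Milutin; see [AK, Section 4.4]).

Fix the finite set $I$. An **$I$-space** is a set $\Omega$ with topologies $t_i$ $(i\in I)$ that are locally compact, Hausdorff and second countable, and that all have the same Borel sets. A countable disjoint union of $I$-spaces, with the sum topologies, is an $I$-space.

For an $I$-space $\Omega$, let $M(\Omega)$ be the space of $\mathbb K$-valued Borel measures with the total variation norm. It is the dual of $C_0(\Omega,t_i)$ for every $i$. Denote the corresponding weak\* topology by $\tau_i$. Closed balls of $M(\Omega)$ are compact and metrizable in each $\tau_i$.

**Lemma 1.** *Let $B$ be a closed ball of $M(\Omega)$ centred at $0$.*

1. *The $\tau_i$-Borel $\sigma$-algebra of $B$ is generated by the maps $\mu\mapsto\mu(S)$, for $S\subset\Omega$ Borel. In particular, it does not depend on $i$.*
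2. *The $\tau_i$-barycentre of a Borel probability measure $p$ on $B$ is the measure $S\mapsto\int\mu(S)\,dp(\mu)$.*
3. *If $E\subset B$ is compact in every $\tau_i$, then its $\tau_i$-closed convex hull does not depend on $i$.*

*Proof.* Fix $i$ and a $\tau_i$-Borel probability measure $p$ on $B$, with $\tau_i$-barycentre $\nu$. Consider the bounded Borel functions $f$ on $\Omega$ for which $\mu\mapsto\int f\,d\mu$ is $\tau_i$-Borel on $B$ and
$$\int f\,d\nu=\int\Big(\int f\,d\mu\Big)\,dp(\mu).$$
This class contains $C_0(\Omega,t_i)$ and is closed under bounded pointwise limits of sequences. So it contains all bounded Borel functions. This proves (2) and the measurability of the maps in (1).

Conversely, for $f\in C_0(\Omega,t_i)$, the map $\mu\mapsto\int f\,d\mu$ is a uniform limit on $B$ of linear combinations of the maps in (1). Countably many such $f$ generate $\tau_i$ on $B$. This proves (1). Statement (3) follows from (1), (2) and (F3). ∎

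## 3. Encoding convergent sequences

**Lemma 2.** *Let $B$ be a set with at least two points, carrying compact metrizable topologies $\tau_i$ $(i\in I)$ with the same Borel sets. There are an $I$-space $\Sigma$ and nonempty countable sets $R_s\subset B$ $(s\in\Sigma)$ with the following properties.*

1. *For each $i$, the set $\{(s,r):r\in R_s\}$ is closed in $(\Sigma,t_i)\times(B,\tau_i)$.*
2. *If a sequence $(w_m)$ in $B$ has a $\tau_i$-limit $z_i$ for every $i$, then there are $s\in\Sigma$ and an infinite set $A\subset\mathbb N$ with*
$$R_s=\{z_i:i\in I\}\cup\{w_m:m\in A\}.$$
3. *For each $i$, every nonempty $t_i$-open subset of $\Sigma$ is uncountable.*

*Proof.* Choose a metric $d_i$ for $\tau_i$. Let $Y=B^I\times B^{\mathbb N}$, and write its elements as $y=((z_j)_{j\in I},(w_m)_{m\in\mathbb N})$. Let $Y_i$ be $Y$ with the product topology obtained by using $\tau_i$ in *every* coordinate. The spaces $Y_i$ are compact and metrizable, and they have the same Borel sets. The set
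$$\mathcal S=\{y\in Y:\ d_i(w_m,z_i)\le 1/m\ \text{ for all } i\in I,\ m\in\mathbb N\}$$
is nonempty and Borel.

The diagonal copy of $\mathcal S$ in $\prod_iY_i$ is also Borel. Indeed, for any fixed $j$, this product has the same Borel sets as $(Y_j)^I$, in which the diagonal is closed.

Split the Cantor space $2^{\mathbb N}$ into the set $\mathrm{Inf}$ of infinite subsets of $\mathbb N$ and the countable set $\mathrm{Fin}$ of finite subsets. The space $\mathrm{Inf}$ is homeomorphic to $\mathbb N^{\mathbb N}$. Applying (F4) to the diagonal copy of $\mathcal S$ gives a surjection
$$\varphi:\mathrm{Inf}\to\mathcal S$$
that is continuous into $Y_i$ for every $i$. Let $\Gamma\subset 2^{\mathbb N}\times Y$ be its graph, and put
$$\Sigma=\Gamma\cup(\mathrm{Fin}\times Y).$$
For $s=(A,y)\in\Sigma$ define
$$R_s=\{z_j:j\in I\}\cup\{w_m:m\in A\}.$$

*The topologies.* Let $\Gamma_i$ be the closure of $\Gamma$ in $2^{\mathbb N}\times Y_i$. Continuity of $\varphi$ gives $\Gamma_i\cap(\mathrm{Inf}\times Y)=\Gamma$. Hence $\Gamma\subset\Gamma_i\subset\Sigma$, and $\Sigma$ is the disjoint union of the countably many sets
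$$\Gamma_i\qquad\text{and}\qquad U_{i,F}=(\{F\}\times Y)\setminus\Gamma_i\quad(F\in\mathrm{Fin}).$$
Give each piece the topology inherited from $2^{\mathbb N}\times Y_i$, and let $t_i$ be the sum topology on $\Sigma$.

The piece $\Gamma_i$ is compact and metrizable, and each $U_{i,F}$ is homeomorphic to an open subset of $Y_i$. So $t_i$ is locally compact, Hausdorff and second countable. The pieces are Borel in $2^{\mathbb N}\times Y$. Therefore the $t_i$-Borel sets are exactly the Borel subsets of $2^{\mathbb N}\times Y$ contained in $\Sigma$. Thus $\Sigma$ is an $I$-space.

*Proof of (1).* Suppose that $s^l=(A^l,y^l)\to s=(A,y)$ in $t_i$, that $r^l\in R_{s^l}$, and that $r^l\to r$ in $\tau_i$. Then $A^l\to A$ in $2^{\mathbb N}$ and $y^l\to y$ in $Y_i$. After passing to a subsequence, one of three cases holds.

- We have $r^l=z^l_j$ for a fixed $j$. Then $r=z_j\in R_s$.
- We have $r^l=w^l_m$ for a fixed $m$ belonging to every $A^l$. Then $m\in A$ and $r=w_m\in R_s$.
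- We have $r^l=w^l_{m_l}$ with $m_l\in A^l$ and $m_l\to\infty$.

In the last case $s$ lies in no $U_{i,F}$, since otherwise $A^l=F$ for all large $l$. So $s\in\Gamma_i$, and $s^l\in\Gamma_i$ for all large $l$. For this particular $i$, the inequalities $d_i(w_m,z_i)\le1/m$ pass from $\Gamma$ to its closure $\Gamma_i$. Hence $d_i(r^l,z_i^l)\le1/m_l$ for large $l$, and $r=z_i\in R_s$.

*Proof of (2).* After passing to a subsequence, we may assume that $y=((z_i),(w_m))$ lies in $\mathcal S$. Choose $A$ with $\varphi(A)=y$, and take $s=(A,y)$.

*Proof of (3).* A nonempty open subset of $U_{i,F}$ is a nonempty open subset of an infinite power of $B$, so it is uncountable. A nonempty open subset of $\Gamma_i$ contains a nonempty relatively open subset of $\Gamma$. This is uncountable because $\Gamma$ is homeomorphic to $\mathbb N^{\mathbb N}$. ∎

## 4. The construction

Let $\pi$ be a permutation of $I$ whose cycles are the given blocks, and let $G$ be the finite group it generates. Choose $c:I\to\mathbb N$ so that $c(i)=c(j)$ exactly when $i$ and $j$ lie in the same block. Fix $0<\varepsilon\le1/3$.

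Call an action of $G$ on an $I$-space *compatible* if each $g\in G$ is a homeomorphism from $t_i$ to $t_{gi}$, for every $i$. Then $g$ acts on measures by push-forward. This action is isometric and is a homeomorphism from $\tau_i$ to $\tau_{gi}$.

### The underlying $I$-space

Let $H_i$ be the countable ordinal interval $[0,\omega^{c(i)+2})$ with the order topology, and let
$$H=\{(i,h):i\in I,\ h\in H_i\}.$$
Define $(H,t_i)$ as the topological sum of $\{i\}\times H_i$, with the order topology, and the rest of $H$, with the discrete topology. This is an $I$-space, and $g(i,h)=(gi,h)$ is a compatible action.

We define $I$-spaces $\Omega_0,\Omega_1,\dots$ with compatible actions. Each $\Omega_k$ contains a distinguished point $e_k$, fixed by $G$ and isolated in every topology. Start with
$$\Omega_0=\{e_0\},\qquad\Omega_1=\{e_1\}\sqcup H.$$

Suppose that $\Omega_0,\dots,\Omega_k$ are defined, where $k\ge1$. Let $Z_k=M(\Omega_0\sqcup\dots\sqcup\Omega_k)$, with unit ball $B_k$. By Lemma 1, we may apply Lemma 2 to $B_k$. This gives an $I$-space $\Sigma_k$ and sets $R^k_s\subset B_k$. Put
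$$\Omega_{k+1}=\{e_{k+1}\}\sqcup(G\times\Sigma_k).$$
In the topology $t_i$, each $\{g\}\times\Sigma_k$ is clopen and carries the topology $t_{g^{-1}i}$ of $\Sigma_k$. The action $g'(g,s)=(g'g,s)$ is then compatible.

Finally, let $\Omega=\bigsqcup_{k\ge0}\Omega_k$, and let $B$ be the unit ball of $M(\Omega)$. Regard $Z_k$ as a subspace of $M(\Omega)$. Since the levels $\Omega_k$ are clopen, $Z_k$ is $\tau_i$-closed and inherits its own topology $\tau_i$. The restriction $Q_k$ of measures to $\Omega_0\sqcup\dots\sqcup\Omega_k$ is a $\tau_i$-continuous projection. Put
$$T_k=B\cap\ker Q_k\qquad(k\ge0).$$
These sets are absolutely convex and compact in each $\tau_i$, and $\bigcap_kT_k=\{0\}$.

For $x\in\Omega$ define $R_x\subset B$ by
$$R_x=\begin{cases}\{0\}&\text{if }x\in H,\\ T_k&\text{if }x=e_k,\\ gR^k_s&\text{if }x=(g,s)\in G\times\Sigma_k.\end{cases}$$
These sets have three properties.

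**(R1)** The set $\{(x,r):r\in R_x\}$ is closed in $(\Omega,t_i)\times(B,\tau_i)$ for every $i$.

**(R2)** We have $r(\{x\})=0$ for all $r\in R_x$.

**(R3)** We have $R_{gx}=gR_x$ for all $g\in G$.

Properties (R2) and (R3) are immediate from the definition. Property (R1) can be checked on each clopen piece. On $H$ and on $\{e_k\}$ it is clear. On $\{g\}\times\Sigma_k$ it follows from Lemma 2(1) for the index $g^{-1}i$, because $g$ carries $\tau_{g^{-1}i}$ to $\tau_i$.

We will use the sets
$$K_x=\Big\{\sum_{l=1}^\infty a_lr_l:\ r_l\in R_x,\ a_l\in\mathbb K,\ \sum_l|a_l|\le1\Big\}.$$
Note that $K_{e_k}=T_k$.

### The norm

Define
$$E=\varepsilon B\ \cup\ \{\alpha\delta_x+\varepsilon\beta r:\ x\in\Omega,\ r\in R_x,\ \alpha,\beta\in\mathbb D\}.$$

The set $E$ is compact in each $\tau_i$. Since $E$ is bounded and $\varepsilon B$ is compact, it suffices to consider a sequence $\alpha_l\delta_{x_l}+\varepsilon\beta_lr_l$ from the second set. Pass to a subsequence so that $\alpha_l\to\alpha$, $\beta_l\to\beta$, $r_l\to r$ in $(B,\tau_i)$, and $(x_l)$ converges in the one-point compactification of $(\Omega,t_i)$.

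- If $x_l\to x\in\Omega$, then $r\in R_x$ by (R1). The limit is $\alpha\delta_x+\varepsilon\beta r\in E$.
- If $x_l\to\infty$, then $\delta_{x_l}\to0$ in $\tau_i$. The limit is $\varepsilon\beta r\in E$.

By Lemma 1(3), the $\tau_i$-closed convex hull $C$ of $E$ does not depend on $i$. It is absolutely convex, and it is $G$-invariant by (R3). Since $B$ is the $\tau_i$-closed convex hull of the measures $\alpha\delta_x$, we have
$$B\subset C\subset(1+\varepsilon)B.\tag{4.1}$$

Let $Z$ be $M(\Omega)$ with the equivalent norm $\|\cdot\|_Z$ whose unit ball is $C$. By (F1), each
$$X_i=C_0(\Omega,t_i),\qquad \|f\|_{X_i}=\sup_{\mu\in C}\Big|\int f\,d\mu\Big|,$$
is a concrete predual of $Z$. By (4.1),
$$\|f\|_\infty\le\|f\|_{X_i}\le(1+\varepsilon)\|f\|_\infty.\tag{4.2}$$

The sets $K_x$ can be recovered from the new ball.

**Lemma 3.** *For every $x\in\Omega$ we have $\|\delta_x\|_Z=1$ and*
$$\varepsilon K_x=(C-\delta_x)\cap(\delta_x-C).$$

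*Proof.* Put $\psi(\nu)=\nu(\{x\})$. If $\nu=\alpha\delta_x+\varepsilon\beta r$ with $r\in R_x$, then $\psi(\nu)=\alpha$ by (R2). Every other $\nu\in E$ satisfies $|\psi(\nu)|\le\varepsilon$. Thus $|\psi|\le1$ on $E$, and
$$\{\nu\in E:\psi(\nu)=1\}=\delta_x+\varepsilon\mathbb DR_x.\tag{4.3}$$
By (F3) and Lemma 1(2), $|\psi|\le1$ on $C$. Since $\delta_x\in C$, it follows that $\|\delta_x\|_Z=1$.

If $\mu\in\varepsilon K_x$, then $\delta_x\pm\mu$ are countable convex combinations of points of the set (4.3). So both belong to $C$.

Conversely, suppose that $\delta_x\pm\mu\in C$. Then $|1\pm\psi(\mu)|\le1$, so $\psi(\mu)=0$. Write $\delta_x+\mu$ as the barycentre of a probability measure $p$ on $E$. By Lemma 1(2), $\int\psi\,dp=1$, so $p$ is concentrated on the set (4.3). Hence $\mu/\varepsilon$ is the barycentre of a probability measure $p'$ on $\mathbb DR_x$.

If $x=e_k$, then $\mathbb DR_x=T_k=K_x$ is compact and convex, and we are done. Otherwise $R_x=\{r_1,r_2,\dots\}$ is countable. Partition $\mathbb DR_x$ into Borel sets $D_l\subset\mathbb Dr_l$. Then $\int_{D_l}\nu\,dp'(\nu)=a_lr_l$ for some $a_l$ with $|a_l|\le p'(D_l)$. Summing over $l$ gives $\mu/\varepsilon\in K_x$. ∎

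## 5. There are no other weak\* topologies

**Proposition 4.** *Let $\tau$ be a Hausdorff locally convex topology on $M(\Omega)$ in which every $K_x$ is compact. Then there is $i\in I$ such that $\tau$ and $\tau_i$ coincide on all norm-bounded sets.*

*Proof.* The ball $B$ lies in the $\tau$-compact set $\mathbb D\delta_{e_0}+T_0$. So every norm-bounded sequence has a $\tau$-cluster point, and it converges if it has only one.

Let $\mathcal W$ be the vector space of norm-bounded sequences $w=(w_m)$ that lie in some $Z_k$ and converge in every $\tau_i$. For $w\in\mathcal W$ write
$$L_iw=\tau_i\text{-}\lim_m w_m,\qquad\Phi(w)=\operatorname{span}\{L_iw:i\in I\}.$$
Every norm-bounded sequence in $Z_k$ has a subsequence belonging to $\mathcal W$.

**Step 1. Every $w\in\mathcal W$ has a $\tau$-cluster point in $\Phi(w)$.**

By scaling, assume that $w$ lies in $B_k$. Apply Lemma 2(2) repeatedly to subsequences. We obtain infinite sets $A_1\supset A_2\supset\cdots$ with $\min A_l\ge l$, and points $x_l\in\{1_G\}\times\Sigma_k$, such that
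$$R_{x_l}=\{L_iw:i\in I\}\cup\{w_m:m\in A_l\}.$$
Choose $m_1<m_2<\cdots$ with $m_l\in A_l$, and let $v$ be a $\tau$-cluster point of $(w_{m_l})$. Each $K_{x_l}$ is $\tau$-closed and contains a tail of this subsequence. So $v\in K_{x_l}$ for every $l$.

Fix $j\in I$, and let $f\in X_j$ annihilate $\Phi(w)$. Then $\langle f,w_m\rangle\to\langle f,L_jw\rangle=0$. Since $v\in K_{x_l}$,
$$|\langle f,v\rangle|\le\sup_{m\ge l}|\langle f,w_m\rangle|\qquad\text{for every }l.$$
Thus $\langle f,v\rangle=0$. The space $\Phi(w)$ is finite-dimensional, hence $\tau_j$-closed, so $v\in\Phi(w)$.

**Step 2. Every $w\in\mathcal W$ converges in $\tau$.**

If $\Phi(w)=\{0\}$, then by Step 1 every subsequence of $w$ has $0$ as a $\tau$-cluster point. Hence $w_m\to0$ in $\tau$.

For general $w$, this applies to $(w_{m_l}-w_{m_l'})_l$ whenever $m_l,m_l'\to\infty$. So $w$ is $\tau$-Cauchy, and it converges to the cluster point found in Step 1.

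Write $Lw$ for the $\tau$-limit. The map $L$ is linear, and
$$Lw\in\Phi(w)\qquad(w\in\mathcal W).\tag{5.1}$$

**Step 3. There are scalars $\lambda_i$ with $L=\sum_i\lambda_iL_i$ and $\sum_i\lambda_i=1$.**

This is a separating-vector argument of the kind used for algebraic reflexivity (compare [La]). For $j\in I$ and $n,m\in\mathbb N$, consider the following point masses on $H$:
$$q_{j,n}=\delta_{(j,\ \omega\cdot n)},\qquad u^{j,n}_m=\delta_{(j,\ \omega\cdot(n-1)+m)}.$$
The sequence $u^{j,n}=(u^{j,n}_m)_m$ belongs to $\mathcal W$, and
$$L_ju^{j,n}=q_{j,n},\qquad L_iu^{j,n}=0\quad(i\ne j).\tag{5.2}$$
By (5.1), $Lu^{j,n}=\lambda_{j,n}q_{j,n}$ for some scalar $\lambda_{j,n}$. Applying (5.1) to $u^{j,n}+u^{j,n'}$ gives $\lambda_{j,n}=\lambda_{j,n'}$. Call the common value $\lambda_j$.

Now let $w\in\mathcal W$. The vectors $q_{j,n}$ are linearly independent and $\Phi(w)$ is finite-dimensional. So there is an $n$ with
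$$\Phi(w)\cap\operatorname{span}\{q_{j,n}:j\in I\}=\{0\}.$$
Apply (5.1) to $w+\sum_ju^{j,n}$. There are scalars $b_i$ such that
$$Lw+\sum_i\lambda_iq_{i,n}=\sum_ib_i\,(L_iw+q_{i,n}).$$
Since $Lw\in\Phi(w)$, the choice of $n$ gives $b_i=\lambda_i$ for all $i$. Hence $Lw=\sum_i\lambda_iL_iw$. Taking a nonzero constant sequence shows that $\sum_i\lambda_i=1$.

**Step 4. We have $L=L_i$ for some $i$.**

Fix $j$, let $q=\delta_{(j,\,\omega^2)}$, and choose a $\tau$-continuous linear functional $f$ with $f(q)=1$. The sequence $(q_{j,n})_n$ tends to $q$ in $\tau_j$ and to $0$ in the other $\tau_i$. By Step 3, $f(q_{j,n})\to\lambda_j$.

For each $n$ we have $Lu^{j,n}=\lambda_jq_{j,n}$. So we can choose $m_n$ such that $v_n=u^{j,n}_{m_n}$ satisfies
$$|f(v_n)-\lambda_jf(q_{j,n})|<1/n.$$
It follows that $f(v_n)\to\lambda_j^2$.

On the other hand, the ordinals $\omega\cdot(n-1)+m_n$ increase strictly to $\omega^2$. So $(v_n)$ also tends to $q$ in $\tau_j$ and to $0$ in the other $\tau_i$. By Step 3, $f(v_n)\to\lambda_j$.

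Thus $\lambda_j^2=\lambda_j$ for every $j$. Since the coefficients sum to $1$, exactly one of them equals $1$ and the others vanish. Let $i$ be its index.

**Step 5. The topologies $\tau$ and $\tau_i$ agree on bounded sets.**

Let $(w_m)$ be a $\tau_i$-null sequence in $B$, and fix $k\ge1$. Every subsequence of $(Q_kw_m)_m$ has a further subsequence in $\mathcal W$, whose $\tau$-limit is $0$ by Step 4. Hence $Q_kw_m\to0$ in $\tau$.

The measures $w_m-Q_kw_m$ lie in the $\tau$-closed set $T_k=K_{e_k}$. So every $\tau$-cluster point of $(w_m)$ lies in $T_k$. This holds for every $k$, so the only cluster point is $0$, and $w_m\to0$ in $\tau$.

By translation and scaling, for every $\rho>0$ the identity map $(\rho B,\tau_i)\to(\rho B,\tau)$ is sequentially continuous. Its domain is compact and metrizable and its range is Hausdorff. So it is a homeomorphism. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

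The spaces $X_i$ are concrete preduals of $Z$ by Section 4. They are pairwise distinct by (5.2).

(1) Let $X$ be any concrete predual of $Z$, and put $\tau=\sigma(Z,X)$. The unit ball $C$ is $\tau$-compact. By Lemma 3, every $K_x$ is $\tau$-compact. By Proposition 4, $\tau$ agrees with some $\tau_i$ on $C$. So $X=X_i$ by (F2).

(2) Each $g\in G$ is a surjective isometry of $Z$ and a homeomorphism from $\tau_i$ to $\tau_{gi}$. Its adjoint therefore maps $X_{gi}$ isometrically onto $X_i$. Thus indices in the same block give isometric preduals.

Conversely, suppose that $X_i$ and $X_j$ are isometric. By (4.2), there is an isomorphism $T:C_0(\Omega,t_i)\to C_0(\Omega,t_j)$ that satisfies, for the supremum norms,
$$\|T\|\|T^{-1}\|\le(1+\varepsilon)^2<2.$$
By (F5), the spaces $(\Omega,t_i)$ and $(\Omega,t_j)$ are homeomorphic.

By Lemma 2(3), the points of $(\Omega,t_i)$ that have a countable neighbourhood form exactly the subspace $H\cup\{e_k:k\ge0\}$. This is the topological sum of $[0,\omega^{c(i)+2})$ and a discrete space. Its first empty Cantor–Bendixson derivative has order $c(i)+2$. Hence $c(i)=c(j)$, and $i$ and $j$ lie in the same block.

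(3) The set $\{e_k:k\ge0\}$ is infinite, clopen and discrete. So $C_0(\Omega,t_i)$ has $c_0$ as a direct summand, and is therefore isomorphic to $C_0(\Omega,t_i)\oplus\mathbb K$. The latter is isomorphic to the space of continuous functions on the one-point compactification of $(\Omega,t_i)$. That compactification is uncountable and metrizable, so (F6) applies. ∎

### Proof of Theorem C

Take $\mathbb K=\mathbb C$, and construct $Z$ from a single block of $n$ elements. Let $\mathcal A=\mathbb C\oplus Z$, with the commutative product
$$(a,z)(b,w)=(ab,\ aw+bz).$$
For $i\in I$, choose a dense sequence $(f_m)$ in the unit ball of $X_i$. Then $J_iz=(f_m(z))_m$ defines an isometry of $Z$ into $\ell^\infty$. Define an injective unital homomorphism $\theta_i:\mathcal A\to M_2(\ell^\infty)$ by
$$\theta_i(a,z)=\begin{pmatrix}a1&J_iz\\0&a1\end{pmatrix}.$$

A scalar matrix $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$ is a contraction exactly when $|a|^2+|b|\le1$ (see [BM, (3.2)]). So all the maps $\theta_i$ induce the same norm on $\mathcal A$, with unit ball
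$$B_{\mathcal A}=\{(a,z):|a|^2+\|z\|_Z\le1\}.$$
This ball is closed in $\sigma(\mathcal A,\mathbb C\oplus X_i)$. By (F1), each $\mathbb C\oplus X_i$ is a concrete predual of $\mathcal A$. The isometry $\theta_i$ is weak\* continuous for this predual. By the Krein–Šmulian theorem, its range is a $\sigma$-weakly closed algebra of operators on $\ell^2\oplus\ell^2$.

Now let $\tau$ be the weak\* topology of any concrete predual of $\mathcal A$. If both $(0,\delta_x)\pm(a,z)$ lie in $B_{\mathcal A}$, then
$$1=\|\delta_x\|_Z\le\tfrac12\big(\|\delta_x+z\|_Z+\|\delta_x-z\|_Z\big)\le1-|a|^2,$$
so $a=0$. Lemma 3 therefore gives
$$\{0\}\times\varepsilon K_x=\big(B_{\mathcal A}-(0,\delta_x)\big)\cap\big((0,\delta_x)-B_{\mathcal A}\big),$$
and this set is $\tau$-compact.

By Proposition 4, the restriction of $\tau$ to $\{0\}\times Z$ agrees with some $\tau_i$ on bounded sets. Hence the inclusion of the compact space $\mathbb D\times(C,\tau_i)$ into $(\mathcal A,\tau)$ is continuous, and so is a homeomorphism onto its image. That image contains $B_{\mathcal A}$. By (F2), the given predual is $\mathbb C\oplus X_i$.

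Finally, $(a,z)\mapsto(a,\pi z)$ is an isometric automorphism of $\mathcal A$. Its adjoint permutes the $n$ concrete preduals cyclically, so they are all isometric. If the automorphism were weak\* continuous for one of them, its adjoint would map that predual into itself. Having finite order, the adjoint would then map it onto itself. This is impossible for a cyclic permutation of $n\ge2$ preduals. ∎

**Remark.** The preduals constructed here are separable, but $Z$ is not. I do not know whether uniqueness implies strong uniqueness when the dual space itself is separable.
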